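\documentclass[11pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{hypothesis}{Hypothesis $H(R)$}

\DeclareMathOperator{\mult}{mult}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\re}{\mathrm{re}}
\newcommand{\CG}{\mathrm{CG}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{A short proof of the decomposition theorem\\
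for Kac-Moody Weyl group multiple Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Popa and Walsh proved that a function invariant under the twisted Chinta-Gunnells action of a symmetrizable Kac-Moody Weyl group, and subject to certain analytic conditions, is uniquely a sum of shifted Chinta-Gunnells averages. We give a short proof of this theorem in full generality, with no recursion relations. Liouville's theorem in one variable shows that the lowest exponents of an invariant function correspond to dominant weights. Convergence follows from bounding a sum over the Weyl group by a product over the real roots. The proof also shows that the expansion, with denominators cleared, converges on a Weyl group invariant domain and not only on a polydisk.
\end{abstract}

\section{Introduction}

Weyl group multiple Dirichlet series are Dirichlet series in several variables whose functional equations generate the Weyl group $W$ of a root system $\Phi$. Their systematic study began with \cite{BBCFH}. Chinta and Gunnells \cite{CG} constructed them for every finite $\Phi$, obtaining the local factors as averages for a certain action of $W$ on rational functions, and Lee and Zhang \cite{LZ} carried the construction over to symmetrizable Kac-Moody root systems. Infinite root systems are needed in arithmetic: the fourth moment of quadratic Dirichlet $L$-functions already leads to the affine system $\widetilde D_4$ \cite{BD,DPP}.

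Over a rational function field, the global series is invariant under an action of the same kind as its local factors. One therefore wants to describe all invariant functions. To state the answer, let $r$ be the rank of $\Phi$, and let $\omega$ be a dominant weight, the twisting parameter. We write $|_\omega^{\CG}$ for the Chinta-Gunnells action on functions of $\bx=(x_1,\dots,x_r)$, and $|_\omega$ for its alternating companion. The Chinta-Gunnells average is $Z_\omega=\Delta^{-1}\sum_{\sigma\in W}1|_\omega\sigma$, where $\Delta$ is an analogue of the Weyl denominator. The terms of this sum have a common denominator $D_\re$, a product over the positive real roots. Finally, $\Pi_\omega$ is the set of dominant weights $\xi\le\omega$. Section~\ref{sec:prelim} contains the definitions.

For finite $\Phi$, an invariant function with polynomial numerator $D_\re Z$ is determined by the coefficients of the monomials $\bx^{\omega-\xi}$, $\xi\in\Pi_\omega$, in that numerator. This is due to Chinta, Friedberg and Gunnells \cite{CFG} in the quadratic case. Friedlander \cite{F1,F2} treated the general case and obtained a basis of shifted averages. Untwisted affine cases appear in the work of Bucur and Diaconu \cite{BD} and of Whitehead \cite{Wh}.

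Popa and Walsh \cite[Theorem 4.12]{PW} settled the question for all symmetrizable $\Phi$. They showed that an invariant function $Z$ satisfying the analytic hypothesis recalled in Section~\ref{sec:decomp} has a unique expansion
\begin{equation}\label{eq:intro}
Z=\sum_{\xi\in\Pi_\omega}c_{\omega-\xi}\,\bx^{\omega-\xi}Z_\xi ,
\end{equation}
normally convergent on an explicit polydisk, and that the $c_\lambda$ are Taylor coefficients of $\Delta Z$. As in finite type, their proof goes through recursion relations. For each simple reflection they split the function into signed parts, form combinations of these that satisfy scalar functional equations, and show that the combinations have no poles. The resulting relations give \eqref{eq:intro} formally, by induction on the height. Convergence is proved afterwards, from a growth estimate for the heights of inversion sets and the maximum principle.

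The purpose of this paper is to give a shorter proof (Theorem~\ref{thm:main}). Our model is the classical fact that an alternating exponential polynomial is the antisymmetrization of its strictly dominant part \cite[Ch.~VI, \S3]{Bou}. Call the exponents $\omega-\xi$, $\xi\in\Pi_\omega$, \emph{dominant}, and let $F^+$ be the part of a power series $F$ supported on them. Then \eqref{eq:intro} says that $F=\Delta Z$ satisfies
\[
F=\sum_{\sigma\in W}F^+|_\omega\sigma .
\]
We deduce this from two facts.
\begin{itemize}
\item \emph{The right-hand side converges to an invariant function with dominant part $F^+$} (Proposition~\ref{prop:average}). The key estimate is, for positive $M$ and $\by$,
\begin{equation}\label{eq:key}
\sum_{\sigma\in W}\ \prod_{\alpha\in\Phi(\sigma)}M\by^\alpha\ \le\ \prod_{\alpha\in\Phi_\re^+}(1+M\by^\alpha).
\end{equation}
It holds because the inversion sets $\Phi(\sigma)$ are distinct finite sets of positive real roots, while the product expands into a sum over all such sets.
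\item \emph{The lowest exponents of a nonzero invariant function are dominant} (Proposition~\ref{prop:lowest}). The terms of $D_\re F$ along a simple root direction form an entire function of one variable. The functional equation bounds its growth and forces it to vanish at certain roots of unity, and Liouville's theorem gives the claim.
\end{itemize}
The difference of the two sides is then invariant and has no dominant term, so it vanishes.

The second fact takes the place of the recursion relations and all their preparation \cite[Lemma 4.3--Corollary 4.8]{PW}. Inequality \eqref{eq:key} takes the place of the height estimate \cite[Lemma 3.4]{PW}. Since we average all of $F^+$ at once, there is no formal stage and no second convergence argument. For the same reason we obtain a little more: after multiplication by $D_\re\Delta$, the expansion \eqref{eq:intro} converges on a $W$-invariant domain.

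Several ingredients come from earlier work, and we include their brief proofs. Those of Section~\ref{sec:prelim} are standard and can be found in \cite{CG,LZ,PW}. Lemma~\ref{lem:terms} is \cite[Lemmas 3.3 and 4.10]{PW}, with antecedents in \cite[\S2]{LZ} and \cite[\S3.3]{F1}. The evaluation at roots of unity is the one used in \cite[Theorem 3.5]{CG} and \cite[Proposition 3.6]{PW} to prove divisibility by the Weyl denominator. Extreme exponents along a root direction are used, together with recursion relations, in the support theorems of \cite{CFG,F1}. The convergence of sums like the one in \eqref{eq:key} is also known from \cite[Theorem 3.5]{CGLLM}, where the summand is written as a product over an inversion set and a lemma of Looijenga \cite{Lo} is then applied.

Apart from textbook facts, the proof quotes only the existence of the Chinta-Gunnells action, which is needed to state the theorem.

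\section{Preliminaries}\label{sec:prelim}

Our normalizations are those of \cite{PW}. Let $\Phi$ be a symmetrizable Kac-Moody root system with simple roots $\alpha_1,\dots,\alpha_r$, simple reflections $\sigma_i$, Weyl group $W$ and set of real roots $\Phi_\re$. Let $Q$ be the root lattice, put $Q^+=\sum_i\Z_{\ge0}\alpha_i$, and let $\lambda\le\mu$ mean $\mu-\lambda\in Q^+$. Choose a standard invariant form $\la\cdot,\cdot\ra$ for which $\qq(\alpha)=\frac12\la\alpha,\alpha\ra$ is integral on $Q$, and put $\alpha^\vee=\alpha/\qq(\alpha)$ for $\alpha\in\Phi_\re$. Let $P^+$ be the set of dominant integral weights, and choose $\rho$ with $\la\rho,\alpha_i^\vee\ra=1$ for all $i$.

We use the following standard facts; see \cite[Ch.~3]{Kac} and \cite[\S1.3]{Ku}. The inversion set $\Phi(\sigma)=\Phi^+\cap\sigma^{-1}\Phi^-$ consists of $\ell(\sigma)$ real roots, has sum $\rho-\sigma^{-1}\rho$, and determines $\sigma$. If $\ell(\sigma\sigma_i)>\ell(\sigma)$, then $\Phi(\sigma\sigma_i)=\{\alpha_i\}\sqcup\sigma_i\Phi(\sigma)$. For $\xi\in P^+$ and $\sigma\in W$ we have $\sigma\xi\le\xi$.

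Fix $\omega\in P^+$, and put $l_i=\la\omega,\alpha_i^\vee\ra$ and $\theta=\omega+\rho$. The shifted action of $W$ on $Q$ is $\sigma\bullet\lambda=\theta-\sigma(\theta-\lambda)$. It satisfies
\[
\sigma\bullet(\lambda+\gamma)=\sigma\bullet\lambda+\sigma\gamma,\qquad
\sigma_i\bullet\lambda=\lambda+\delta_i(\lambda)\alpha_i,\quad\text{where }\ \delta_i(\lambda)=\la\theta-\lambda,\alpha_i^\vee\ra .
\]
With $\Pi_\omega=\{\xi\in P^+\mid\xi\le\omega\}$, the set of \emph{dominant exponents} is
\[
\Lambda=\{\omega-\xi\mid\xi\in\Pi_\omega\}=\{\lambda\in Q^+\mid\delta_i(\lambda)>0\text{ for all }i\}.
\]
For $\lambda=\omega-\xi\in\Lambda$ and $\sigma\in W$ we have
\begin{equation}\label{eq:dot}
\sigma^{-1}\bullet\lambda=(\omega-\sigma^{-1}\xi)+\sum_{\alpha\in\Phi(\sigma)}\alpha\ \ge\ \lambda ,
\end{equation}
and the inequality is strict unless $\sigma=1$.

Fix an integer $n\ge2$, a real number $q>1$, and complex numbers $g_t$, $t\in\Z/n\Z$, with $g_0=-1$ and $g_tg_{-t}=q$ for $t\ne0$. Put $m_\alpha=n/\gcd(n,\qq(\alpha))$ if $\alpha$ is a real root, $m_\alpha=n$ if $\alpha$ is imaginary, and $m_i=m_{\alpha_i}$. These integers are constant on $W$-orbits. Define polynomials of degree at most $m_i$ by
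\[
B_{i,j}(z)=(q-1)z^{m_i-j}+g_{\qq(\alpha_i)j}\,(1-z^{m_i})\qquad(0\le j<m_i),
\]
and extend the notation to $j\in\Z$ with period $m_i$. The absolute values of the coefficients of $B_{i,j}$ add up to at most $M=q-1+2\max_t|g_t|$. Moreover
\begin{equation}\label{eq:B}
B_{i,0}(z)=qz^{m_i}-1,\qquad B_{i,j}(\zeta)=(q-1)\zeta^{-j}\quad\text{if }\zeta^{m_i}=1 .
\end{equation}

Write $\bx^\lambda=\prod x_i^{k_i}$ for $\lambda=\sum k_i\alpha_i$. For $\sigma\in W$ and $\eta^{m_i}=1$, define maps $\sigma$ and $\varepsilon_{i,\eta}$ of $(\C^\times)^r$ to itself by $(\sigma\bx)^\lambda=\bx^{\sigma^{-1}\lambda}$ and $(\varepsilon_{i,\eta}\bx)^\lambda=\eta^{\la\lambda,\alpha_i^\vee\ra}\bx^\lambda$.

\begin{definition}\label{def:action}
For $f$ meromorphic on a domain stable under $\sigma_i$ and the $\varepsilon_{i,\eta}$, put
\[
(f|_\omega\sigma_i)(\bx)=\frac{x_i^{l_i+1}}{1-qx_i^{m_i}}\sum_{j=0}^{m_i-1}\frac{B_{i,j}(x_i)}{m_i}\sum_{\eta^{m_i}=1}\eta^{j-l_i-1}f(\varepsilon_{i,\eta}\sigma_i\bx),
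\]
and $f|^{\CG}_\omega\sigma_i=-x_i^{-m_i}\,(f|_\omega\sigma_i)$.
\end{definition}

Each of these two families of operators extends to a right action of $W$ on $\C(\bx)$; see \cite[\S3]{CG}, and \cite[\S2]{LZ} for infinite $W$. We call a function invariant if it is fixed by all simple reflections. On monomials the definition reads
\begin{equation}\label{eq:monomial}
\bx^\lambda|_\omega\sigma_i=\bx^{\sigma_i\bullet\lambda}\,\frac{B_{i,\delta_i(\lambda)}(x_i)}{1-qx_i^{m_i}} .
\end{equation}
If $u$ is fixed by every $\varepsilon_{i,\eta}$, then clearly
\begin{equation}\label{eq:pull}
(uf)|_\omega\sigma_i=u(\sigma_i\bx)\cdot(f|_\omega\sigma_i).
\end{equation}
This applies to any function of the monomials $\bx^{m_\alpha\alpha}$, $\alpha\in\Phi$, because $m_i$ divides $k=\la m_\alpha\alpha,\alpha_i^\vee\ra$. Indeed, $n\mid k$ if $\alpha$ is imaginary, and $k\,\qq(\alpha_i)=m_\alpha\qq(\alpha)\la\alpha_i,\alpha^\vee\ra\in n\Z$ if $\alpha$ is real.

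\begin{definition}
Put
\[
D_\re(\bx)=\prod_{\alpha\in\Phi_\re^+}(1-q\bx^{m_\alpha\alpha}),\qquad
\Delta(\bx)=\prod_{\alpha\in\Phi^+}(1-\bx^{m_\alpha\alpha})^{\mult(\alpha)} .
\]
For $\xi\in P^+$, let $Z_\xi^*=\sum_{\sigma\in W}1|_\xi\sigma$. The \emph{Chinta-Gunnells average} is $Z_\xi=Z^*_\xi/\Delta$.
\end{definition}

Convergence is proved in Lemma~\ref{lem:products} and Proposition~\ref{prop:average}. For $\xi\in\Pi_\omega$, Definition~\ref{def:action} gives $(\bx^{\omega-\xi}f)|_\omega\sigma_i=\bx^{\omega-\xi}(f|_\xi\sigma_i)$. Hence, term by term,
\begin{equation}\label{eq:shift}
\bx^{\omega-\xi}Z_\xi^*=\sum_{\sigma\in W}\bx^{\omega-\xi}|_\omega\sigma .
\end{equation}

\subsection{Domains of convergence}

For $R\ge0$, let $E(R)$ be the union of the $W$-translates of the real cube $(0,q^{-R})^r$. Taking logarithms and absolute values coordinatewise, put
\begin{align*}
P(R)&=\{\bx\in\C^r\mid |x_i|<q^{-R}\text{ for all }i\},\\
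\Omega(R)&=\{\bx\in(\C^\times)^r\mid \log|\bx|\text{ lies in the convex hull of }\log E(R)\},
\end{align*}
and $U(R)=P(R)\cup\Omega(R)$. The sets $P(R)$ and $\Omega(R)$ are those of \cite[\S4]{PW}. In the coordinates $x_i=q^{-s_i}$, the set $\Omega(0)$ corresponds to the interior of the complexified Tits cone. Both $\Omega(R)$ and $U(R)$ are connected Reinhardt domains, that is, connected open sets stable under rotation of each coordinate, and $\Omega(R)$ is stable under $W$.

A series $\sum f_a$ converges \emph{normally} if $\sum\sup_K|f_a|<\infty$ for every compact set $K$. We need two facts about power series.
\begin{itemize}
\item[(P1)] A holomorphic function on a connected Reinhardt domain containing the origin is the sum of its Taylor series, which converges normally on the whole domain \cite[Theorem 2.4.5]{Ho}.
\item[(P2)] A power series that converges absolutely at each point of $E(R)$ converges normally on $U(R)$.
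\end{itemize}
For (P2), note that if $K\subset\Omega(R)$ is compact, then $\log|K|$ lies in the convex hull of finitely many points $\log\by_j$ with $\by_j\in E(R)$. Thus $|\bx^\mu|\le\sum_j\by_j^\mu$ for all $\bx\in K$ and $\mu\in Q^+$. For $K\subset P(R)$, one point of the cube gives such a bound.

\begin{lemma}\label{lem:products}
$\mathrm{(a)}$ The series $\sum_{\alpha\in\Phi_\re^+}\by^\alpha$ converges for $\by\in E(0)$, and $\sum_{\alpha\in\Phi^+}\mult(\alpha)\by^\alpha$ converges for $\by\in E(\log_qr)$.

$\mathrm{(b)}$ The product $D_\re$ converges normally on $U(0)$, and $\Delta$ converges normally on $U(\log_qr)$. Neither vanishes on $P(R)$ if $R\ge\max\{\log_qr,m_1^{-1},\dots,m_r^{-1}\}$.
\end{lemma}

\begin{proof}
(a) An element of $W$ preserves real roots and multiplicities, and changes the sign of only finitely many roots. We may therefore assume that $\by$ lies in the relevant cube. The first series is then at most $\prod_i(1-y_i)^{-1}$. The second is at most $\sum_k(r\max_iy_i)^k$, because the root spaces of height $k$ are together spanned by $r^k$ iterated brackets of Chevalley generators.

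(b) In each series of (a), $\by^{m_\alpha\alpha}\le\by^\alpha$ for all but finitely many $\alpha$, so (P2) gives the convergence. On $P(R)$ we have $|\bx^{m_\alpha\alpha}|<q^{-m_\alpha R}$. This bound is less than $1$, and it is at most $q^{-1}$ for real $\alpha$, since $m_\alpha$ is then one of the $m_i$. So no factor vanishes.
\end{proof}

As $\sigma_i$ permutes the positive roots other than $\alpha_i$, we have
\begin{equation}\label{eq:reflect}
D_\re(\sigma_i\bx)=\frac{1-qx_i^{-m_i}}{1-qx_i^{m_i}}\,D_\re(\bx),\qquad
\Delta(\sigma_i\bx)=-x_i^{-m_i}\Delta(\bx).
\end{equation}

\section{Chinta-Gunnells averages of power series}\label{sec:average}

For $R\ge0$, let $\V(R)$ be the vector space of meromorphic functions $F$ on $U(R)$ such that $D_\re F$ is holomorphic on $U(R)$ and $F$ is invariant under $|_\omega$ on $\Omega(R)$. Since $D_\re(\mathbf 0)=1$, such a function has a Taylor series $\sum_{\lambda\in Q^+}c_\lambda\bx^\lambda$. Its \emph{dominant part} is $F^+=\sum_{\lambda\in\Lambda}c_\lambda\bx^\lambda$. In this section we construct an element of $\V(R)$ with a prescribed dominant part.

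\subsection{The terms of the average}

\begin{lemma}\label{lem:terms}
Let $\lambda\in\Lambda$ and $\sigma\in W$, and put $N_\sigma=(\bx^\lambda|_\omega\sigma)\prod_{\alpha\in\Phi(\sigma)}(1-q\bx^{m_\alpha\alpha})$.

$\mathrm{(a)}$ The function $N_\sigma$ is a polynomial whose exponents have the form
\[
\sigma^{-1}\bullet\lambda+\sum_{\alpha\in\Phi(\sigma)}k_\alpha\alpha,\qquad k_\alpha\in\{0,1,\dots,m_\alpha\}.
\]
The absolute values of its coefficients add up to at most $M^{\ell(\sigma)}$.

$\mathrm{(b)}$ If $\sigma\ne1$, the Taylor series of $\bx^\lambda|_\omega\sigma$ has no dominant exponent.
\end{lemma}

\begin{proof}
(a) We use induction on the length, starting from $N_1=\bx^\lambda$. If $\ell(\sigma\sigma_i)>\ell(\sigma)$, then $\Phi(\sigma\sigma_i)=\{\alpha_i\}\sqcup\sigma_i\Phi(\sigma)$, so \eqref{eq:pull} gives $N_{\sigma\sigma_i}=(1-qx_i^{m_i})(N_\sigma|_\omega\sigma_i)$. By \eqref{eq:monomial}, this operation replaces each monomial $\bx^{\sigma^{-1}\bullet\lambda+\gamma}$ by $\bx^{(\sigma\sigma_i)^{-1}\bullet\lambda+\sigma_i\gamma}B_{i,j}(x_i)$ for some $j$. This gives both the form of the exponents and the bound. The exponents lie in $Q^+$ by \eqref{eq:dot}.

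(b) By (a), each exponent is $\mu=\sigma^{-1}\bullet\lambda+\gamma$, where $\gamma$ is a nonnegative integral combination of $\Phi(\sigma)$. Thus $\gamma\ge0\ge\sigma\gamma$, and \eqref{eq:dot} gives
\[
\sigma\bullet\mu=\lambda+\sigma\gamma\le\lambda<\sigma^{-1}\bullet\lambda\le\mu .
\]
If $\mu$ were dominant, \eqref{eq:dot} would give $\sigma\bullet\mu\ge\mu$.
\end{proof}

\subsection{Convergence of the average}

\begin{proposition}\label{prop:average}
Let $R\ge0$, and suppose that $f=\sum_{\lambda\in\Lambda}c_\lambda\bx^\lambda$ converges absolutely on $P(R)$. Then the double series
\[
S(f)=\sum_{\lambda\in\Lambda}\ \sum_{\sigma\in W}c_\lambda\,(\bx^\lambda|_\omega\sigma),
\]
multiplied termwise by $D_\re$, converges normally on $U(R)$. Moreover $S(f)\in\V(R)$ and $S(f)^+=f$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:terms}(a), each function $D_\re\cdot(\bx^\lambda|_\omega\sigma)$ is holomorphic on $U(0)$. Since $|\bx^{k\alpha}|\le1+q|\bx^{m_\alpha\alpha}|$ for $0\le k\le m_\alpha$, the same lemma gives
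\[
\bigl|D_\re\cdot(\bx^\lambda|_\omega\sigma)\bigr|\le M^{\ell(\sigma)}\,|\bx^{\sigma^{-1}\bullet\lambda}|\prod_{\alpha\in\Phi^+_\re}\bigl(1+q|\bx^{m_\alpha\alpha}|\bigr).
\]
The product is locally bounded by Lemma~\ref{lem:products}(b). By (P2), it remains to show that the power series $\sum_{\lambda,\sigma}|c_\lambda|M^{\ell(\sigma)}\bx^{\sigma^{-1}\bullet\lambda}$ converges at each point $\by=\tau\bt$ with $\tau\in W$ and $\bt\in(0,q^{-R})^r$.

Write $\lambda=\omega-\xi$. Since $\tau^{-1}\sigma^{-1}\xi\le\xi$ and all $t_i<1$,
\[
\by^{\omega-\sigma^{-1}\xi}=\bt^{\tau^{-1}\omega-\tau^{-1}\sigma^{-1}\xi}\le\bt^{\tau^{-1}\omega-\omega}\,\bt^\lambda .
\]
Combining this with \eqref{eq:dot}, we get
\[
\sum_{\lambda,\sigma}|c_\lambda|M^{\ell(\sigma)}\by^{\sigma^{-1}\bullet\lambda}
\le\bt^{\tau^{-1}\omega-\omega}\Bigl(\sum_{\lambda\in\Lambda}|c_\lambda|\bt^\lambda\Bigr)\Bigl(\sum_{\sigma\in W}\ \prod_{\alpha\in\Phi(\sigma)}M\by^\alpha\Bigr).
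\]
The first sum on the right is finite by assumption. The sets $\Phi(\sigma)$ are distinct, so the second is at most $\prod_{\alpha\in\Phi_\re^+}(1+M\by^\alpha)$, which is finite by Lemma~\ref{lem:products}(a). This proves normal convergence.

The operator $|_\omega\sigma_i$ is a finite combination of the substitutions $\varepsilon_{i,\eta}\sigma_i$, which preserve $\Omega(R)$. Away from the zeros of $D_\re(\bx)D_\re(\sigma_i\bx)$ it can therefore be applied to $S(f)$ term by term, and it permutes the terms. Hence $S(f)\in\V(R)$. Near the origin the series $S(f)$ itself converges normally, so its Taylor coefficients can be computed term by term. Lemma~\ref{lem:terms}(b) then gives $S(f)^+=f$.
\end{proof}

\begin{remark}
The case $f=1$, $R=0$ shows that the series $D_\re Z_\omega^*$ converges normally on $U(0)$ for every $\omega\in P^+$. This recovers \cite[Theorem 3.5]{PW}.
\end{remark}

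\section{The decomposition of invariant functions}\label{sec:decomp}

For $R\ge0$, put $R'=\max\{R,m_1^{-1},\dots,m_r^{-1}\}$. Popa and Walsh impose the following condition on a meromorphic function $Z$ on $\Omega(R)$.

\begin{hypothesis}
The product $D_\re Z$ has no poles on $\Omega(R)$, and on $P(R')\cap(\C^\times)^r$ the function $Z$ is the sum of an absolutely convergent series $\sum_{\lambda\in Q^+}a_\lambda\bx^\lambda$.
\end{hypothesis}

The power series extends $Z$ holomorphically to $P(R')$, and then $D_\re Z$ is holomorphic on $U(R')$.

\subsection{The lowest terms of an invariant function}

\begin{proposition}\label{prop:lowest}
Let $R\ge0$ and $0\ne F\in\V(R)$. Then every exponent of least height in the Taylor series of $F$ is dominant. In particular $F^+\ne0$.
\end{proposition}

\begin{proof}
Let $G=D_\re F=\sum_\mu b_\mu\bx^\mu$. By (P1), this series converges normally on $U(R)$. Since $D_\re(\mathbf 0)=1$, the functions $F$ and $G$ have the same terms of least height. Let $\lambda$ be the exponent of one of them. Fix $i$, and put $m=m_i$ and $d=\delta_i(\lambda)$. We must show that $d>0$.

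Put $p_k=b_{\lambda+k\alpha_i}$, so that $p_0\ne0$ and $p_k=0$ for $k<0$. The function $p(z)=\sum_{k\ge0}p_kz^k$ is entire, because $x_i$ is unbounded on $\Omega(R)$: for $\bt\in(0,q^{-R})^r$, the $i$-th coordinate of $\sigma_i\bt$ is $1/t_i$.

By \eqref{eq:pull} and \eqref{eq:reflect}, the invariance of $F$ gives $(1-qx_i^{-m})G=(1-qx_i^m)(G|_\omega\sigma_i)$. By \eqref{eq:monomial}, this means
\[
(1-qx_i^{-m})\sum_\mu b_\mu\bx^\mu=\sum_\mu b_\mu\,\bx^{\mu}\,x_i^{\delta_i(\mu)}B_{i,\delta_i(\mu)}(x_i).
\]
Both sides are absolutely convergent Laurent series on $\Omega(R)$, so their coefficients agree. Keep only the exponents in $\lambda+\Z\alpha_i$ and divide by $\bx^\lambda$. Since $\delta_i(\lambda+k\alpha_i)=d-2k$, we obtain
\begin{equation}\label{eq:string}
(1-qz^{-m})\,p(z)=\sum_{k\ge0}p_k\,z^{d-k}B_{i,d-2k}(z)\qquad(z\in\C^\times).
\end{equation}

If $\zeta^m=1$, then \eqref{eq:string} and \eqref{eq:B} give $(1-q)p(\zeta)=(q-1)p(\zeta)$, so $p(\zeta)=0$. Hence
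\[
h(z)=\frac{p(z)}{1-z^m}
\]
is entire, and $h(0)=p_0\neq0$. For $|z|\ge1$, the right-hand side of \eqref{eq:string} has absolute value at most $M|z|^{d+m}\sum_k|p_k|$. Thus $h(z)=O(|z|^d)$ as $z\to\infty$.

Suppose that $d\le0$. By Liouville's theorem $h$ is the nonzero constant $p_0$, so $d=0$ and $p(z)=p_0(1-z^m)$. The coefficient of $z^m$ on the left of \eqref{eq:string} is then $-p_0$. On the right only $k=0$ contributes, and the coefficient is $qp_0$ by \eqref{eq:B}. This contradicts $q>1$.
\end{proof}

\subsection{The decomposition theorem}

Part (a) of the following theorem is \cite[Theorem 4.12]{PW}.

\begin{theorem}\label{thm:main}
Let $\omega\in P^+$ and $R\ge\log_qr$. Suppose that $Z$ is meromorphic on $\Omega(R)$, satisfies $H(R)$, and is invariant under $|_\omega^{\CG}$. Let $\sum_\lambda c_\lambda\bx^\lambda$ be the Taylor series of $\Delta Z$.

$\mathrm{(a)}$ We have
\[
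Z=\sum_{\xi\in\Pi_\omega}c_{\omega-\xi}\,\bx^{\omega-\xi}Z_\xi ,
\]
with normal convergence on $P(R')$. This is the only expansion of $Z$ of this form.

$\mathrm{(b)}$ After multiplication by $D_\re\Delta$, the expansion holds and converges normally on all of $U(R')$, and in particular on the $W$-invariant domain $\Omega(R')$.
\end{theorem}

\begin{proof}
Put $F=\Delta Z$. By $H(R)$ and Lemma~\ref{lem:products}(b), $F$ is holomorphic on $P(R')$ and $D_\re F$ is holomorphic on $U(R')$. By \eqref{eq:pull} and \eqref{eq:reflect},
\[
F|_\omega\sigma_i=\Delta\cdot(Z|^{\CG}_\omega\sigma_i)=F ,
\]
so $F\in\V(R')$. The series $F^+$ converges absolutely on $P(R')$, being a subseries of the Taylor series of $F$. By Proposition~\ref{prop:average}, the difference $F-S(F^+)$ lies in $\V(R')$ and has dominant part zero. By Proposition~\ref{prop:lowest} it vanishes. In view of \eqref{eq:shift}, this says that
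\[
D_\re\Delta Z=\sum_{\xi\in\Pi_\omega}c_{\omega-\xi}\,\bx^{\omega-\xi}D_\re Z^*_\xi ,
\]
and the convergence is normal on $U(R')$ by Proposition~\ref{prop:average}. This proves (b). Dividing by $D_\re\Delta$, which has no zeros on $P(R')$, gives the expansion in (a).

For uniqueness, multiply any such expansion by $\Delta$ and take dominant parts. The dominant part of $\bx^{\omega-\xi}Z_\xi^*=S(\bx^{\omega-\xi})$ is $\bx^{\omega-\xi}$, so the coefficient of $\bx^{\omega-\xi}Z_\xi$ must be $c_{\omega-\xi}$.
\end{proof}

The companion statement about the coefficients of $Z$ itself \cite[Corollary 4.6]{PW} also follows.

\begin{corollary}
Let $R\ge0$. A function $Z$ that satisfies $H(R)$ and is invariant under $|^{\CG}_\omega$ is determined by its Taylor coefficients $a_\lambda$ with $\lambda\in\Lambda$.
\end{corollary}

\begin{proof}
Since $\Omega(R)$ is connected, we may increase $R$ and assume that $R\ge\log_qr$. If $Z$ is a nonzero difference of two such functions, then $\Delta Z\in\V(R')$ as above. The terms of least height in $Z$ are those of $\Delta Z$, and their exponents lie in $\Lambda$ by Proposition~\ref{prop:lowest}.
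\end{proof}

\subsection{Example: twisted multiple Dirichlet series}

Let $q\equiv1\pmod{2n}$ be a prime power. Let $\mathcal Z$ be the Weyl group multiple Dirichlet series over $\mathbb F_q(t)$ twisted by monic polynomials of degrees $l_1,\dots,l_r$, written in the variables $x_i=q^{-s_i}$. Popa and Walsh show that $\mathcal Z$ satisfies $H(R)$ for $R=\max(1,\log_qr)$ and is invariant under $|_\omega^{\CG}$, with Gauss sums for the $g_t$ \cite[Proposition 5.3 and Theorem 5.4]{PW}. We do not reprove this arithmetic input, which is used only in the present example.

Here $R'=R$. So Theorem~\ref{thm:main}(b) shows that the decomposition of $\mathcal Z$, with denominators cleared, holds on the whole region $\Omega(R)$ to which they continue the series. Proposition~\ref{prop:average} also turns coefficient estimates into further continuation: if $\sum_{\lambda\in\Lambda}c_\lambda\bx^\lambda$ converges absolutely on $P(R_1)$ for some $0\le R_1<R$, then $D_\re\Delta\mathcal Z$ extends holomorphically to $\Omega(R_1)$. Finding such estimates is a problem posed in \cite[\S1]{PW}, which we do not address.

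\end{document}
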